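\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Thresholds for growing modes]{Sharp thresholds and windows of instability for the charged Klein-Gordon equation on the De Sitter-Kerr-Newman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study axisymmetric growing modes of a field of charge $q$ on a De Sitter-Kerr-Newman black hole of charge $Q$ and arbitrary subextremal rotation. For small $q$ we find the exact mass threshold on every such black hole. For small cosmological constant $\Lambda$ we find the threshold for light fields in the whole range $0<|qQ|\le1/2$. Beyond this range there is no single critical charge: stable and unstable charges alternate at least $c|\log\Lambda|$ times.
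\end{abstract}
\maketitle

\section{Introduction}
In this paper we construct and count exponentially growing solutions of the charged Klein-Gordon equation outside a De Sitter-Kerr-Newman black hole. Besset and H\"afner \cite{BH} proved that such a solution exists if the cosmological constant $\Lambda$ is small, the charge $q$ of the field is small depending on $\Lambda$, and the mass $m$ of the field and the angular momentum $a$ of the black hole are at most a small multiple of $|q|$. We remove the condition on $a$. For small $q$ we replace the conditions on $m$ and $\Lambda$ by one that is necessary and sufficient, and we show that the growing mode is unique. For small $\Lambda$ we also remove the smallness of $q$: there is exactly one axisymmetric growing mode whenever $0<|qQ|\le 1/2$ and $m^2\le\Lambda q^2Q^2/3$, where $Q$ is the charge of the black hole, and we compute the sharp mass threshold in this range.

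The instability was found numerically, for $a=0$, in \cite{ZZPWA} and \cite{KZ}; see \cite{De} for recent computations. Dias, Reall and Santos \cite{DRS} obtained the growth rate to second order in $q$ by a formal expansion when $a=m=0$. In the opposite direction, Besset \cite{Be} proved decay for $a=0$ when the charge is small compared with the mass. The computations in \cite{KZ,DRS} show the instability disappearing at a critical value of $|qQ|$. This suggests that the unstable charges of a massless field form an interval $0<|q|<q_c$. We prove that this is false for small $\Lambda$, with or without rotation. The reason is that for $|qQ|>1/2$ the Coulomb field produces a supercritical inverse square potential between the two horizons. As for the singular potentials of \cite{Ca}, the spectrum then depends periodically on the logarithm of the inner scale, which here is the size of the black hole.

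We count growing modes by following their passage through the real axis. The control of real modes starts from an idea of Hintz \cite{Hi}, who proved mode stability for neutral fields on the De Sitter-Kerr metric by splitting the radial equation at the point where the local frequency vanishes and using a monotone current on each side. We use a variant of his current to show that only the lowest angular mode can become unstable and that real frequencies stay bounded as $\Lambda\to0$. The limit $\Lambda\to0$ for bounded frequencies was studied for neutral fields by Hintz and Xie \cite{HX}. In our case the Coulomb field survives in the limit.

For $a\ne0$ we only treat axisymmetric modes, as does \cite{BH}. Other modes can grow by a different mechanism, see \cite{SR} for the Kerr case. When $q$ is not small, we assume $m^2\le2\Lambda/3$, and we obtain the threshold only for small $\Lambda$.

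Section \ref{Sec2} introduces the metric and Section \ref{Sec3} contains the results. Section \ref{Sec4} explains how modes are counted, and Section \ref{Sec5} deals with real modes. Small charges are treated in Section \ref{Sec6} and small cosmological constants in Section \ref{Sec7}.

\section{The De Sitter-Kerr-Newman metric}\label{Sec2}
Let $M,\Lambda>0$, $Q\neq0$, $a\in\R$, and put $\Xi=1+\Lambda a^2/3$ and
\[\Delta(r)=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2Mr+\Xi^2Q^2 .\]
The black hole is \emph{subextremal} if $\Delta$ has four real roots $r_n<0<r_c<r_-<r_+$. We always assume this. On $\R_t\times(r_-,r_+)\times\mathbb S^2$ the metric and the potential are
\begin{align*}
g&=\frac{\Delta(\dd t-a\sin^2\theta\,\dd\phi)^2-\kappa\sin^2\theta\,(a\,\dd t-(r^2+a^2)\dd\phi)^2}{\Xi^2\rho^2}-\rho^2\Big(\frac{\dd r^2}\Delta+\frac{\dd\theta^2}\kappa\Big),\\
A&=\frac{Qr}{\rho^2}(\dd t-a\sin^2\theta\,\dd\phi),
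\end{align*}
where $\rho^2=r^2+a^2\cos^2\theta$ and $\kappa=1+\frac{\Lambda a^2}3\cos^2\theta$. We consider the equation
\[(\nabla_\alpha-iqA_\alpha)(\nabla^\alpha-iqA^\alpha)v+m^2v=0,\qquad m\ge0.\]
Put $s=|qQ|$. Complex conjugation changes the sign of $q$, so we may take $qQ=-s$. For $v=e^{-i\sigma t}u(r,\theta)$ the equation becomes
\begin{equation}\label{PDE}
-\p_r\Delta\p_ru-\frac{K^2}\Delta u+m^2r^2u+\CA(\sigma)u=0,
\end{equation}
with
\[K=\Xi\big(\sigma(r^2+a^2)-sr\big),\qquad \CA(\sigma)=-\frac1{\sin\theta}\p_\theta\kappa\sin\theta\,\p_\theta+\frac{\Xi^2a^2\sigma^2\sin^2\theta}{\kappa}+m^2a^2\cos^2\theta .\]

The quantities $s$, $m^2/\Lambda$ and $\sigma r_+$ are invariant under scaling. In all proofs we choose the unit of length so that $r_+=1$, and we write $h$ for $\Lambda/3$ in this unit. Then $\Delta=h(1-r)(r-r_-)(r-r_c)(r-r_n)$. Comparing coefficients gives
\[r_n=-(1+r_-+r_c),\qquad h^{-1}=|r_n|+a^2+r_-^2+r_-r_c+r_c^2,\qquad h|r_n|r_-r_c=a^2+\Xi^2Q^2.\]
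It follows that
\begin{equation}\label{elem}
\tfrac17<h<|r_n|^{-1}<1,\qquad a^2<r_-r_c,\qquad 1\le\Xi\le2,\qquad \Delta\le r^2\ \text{ on }[r_-,1].
\end{equation}

\section{Main results}\label{Sec3}
\subsection{Modes}
Let $\im\sigma\ge0$ and $\alpha_\pm=-iK(r_\pm)/|\Delta'(r_\pm)|$. A \emph{mode} is a smooth axisymmetric solution $u\ne0$ of \eqref{PDE} such that $|r-r_\pm|^{-\alpha_\pm}u$ is smooth up to $r=r_\pm$. Equivalently, $v$ is smooth at both future horizons in a regular gauge, as in \cite{BH}. The mode is \emph{growing} if $\im\sigma>0$ and \emph{real} if $\sigma\in\R$. Uniqueness is understood up to a constant factor. For $a=0$ axisymmetry is no restriction, since the radial equation only sees the degree of the spherical harmonic.

\subsection{Main theorems}
Put
\[B_1=r_+^2+r_-^2+2a^2,\quad B_2=\int_{r_-}^{r_+}\Big(r^2+\frac{a^2}3\Big)\dd r,\quad\tilde\sigma=\frac{r_++r_-}{B_1},\quad K_0(r)=\tilde\sigma(r^2+a^2)-r,\]
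so that $K_0(r_-)=-K_0(r_+)$, and
\begin{equation}\label{defI}
I=\int_{r_-}^{r_+}\frac{K_0(r)^2-K_0(r_+)^2}{\Delta}\,\dd r-\frac{a^2\tilde\sigma^2(r_+-r_-)}2\int_0^\pi\frac{\sin^3\theta}\kappa\,\dd\theta .
\end{equation}

\begin{theorem}\label{ThmA}
For every subextremal black hole there are $s_0>0$ and an even real analytic function
\[\mathfrak m(s)=\frac{\Xi^2I}{B_2}s^2+\CO(s^4)\]
with the following property. Let $0<s\le s_0$ and $m\ge0$. There is exactly one growing mode if $m^2<\mathfrak m(s)$, and there is none otherwise. Its frequency satisfies
\[\sigma=s\tilde\sigma+\CO(s^2),\qquad \im\sigma=\frac{B_2}{\Xi B_1}\big(\mathfrak m(s)-m^2\big)\big(1+\CO(s)\big).\]
\end{theorem}

For $0\le s\le1/2$ define
\[\nu_c(s)=\sup_{0\ne R\in C^1([0,1])}\frac{\int_0^1\big(s^2\frac{1-r}{1+r}|R|^2-r^2(1-r^2)|R'|^2\big)\dd r}{\int_0^1r^2|R|^2\dd r}.\]
We will see that
\begin{equation}\label{nuc}
3(2\log2-1)s^2\le\nu_c(s)\le1-\sqrt{1-4s^2}.
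\end{equation}
Note that $3(2\log 2-1)>1$.

\begin{theorem}\label{ThmB}
Fix $M,Q,a$ with $Q\neq0$ and $a^2+Q^2<M^2$. There are $\Lambda_0,c>0$ and, for $0<\Lambda<\Lambda_0$, a function $\mathfrak m_\Lambda$ on $(0,1/2]$ with the following properties.
\begin{enumerate}
\item Let $0<s\le1/2$ and $m^2\le2\Lambda/3$. There is exactly one growing mode if $m^2<\mathfrak m_\Lambda(s)$, and there is none otherwise. It satisfies $\im\sigma\ge c\Lambda^{-1/2}(\mathfrak m_\Lambda(s)-m^2)$.
\item As $\Lambda\to0$ we have $\mathfrak m_\Lambda(s)=\frac\Lambda3\nu_c(s)(1+o(1))$, uniformly in $0<s\le1/2$.
\end{enumerate}
In particular, if $0<|qQ|\le1/2$ and $m^2\le\Lambda q^2Q^2/3$, there is a growing mode with $\im\sigma\ge c'\sqrt\Lambda\,q^2$, where $c'>0$ does not depend on $\Lambda$, $q$, $m$.
\end{theorem}

\begin{theorem}\label{ThmC}
Fix $M,Q,a$ as in Theorem \ref{ThmB} and let $m=0$. Let $\mathcal U_\Lambda$ be the set of all $s>0$ for which there is a growing mode. There are $\Lambda_0,c,S>0$ and an open interval $\mathcal I\subset(1/2,S)$ such that for $0<\Lambda<\Lambda_0$:
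\begin{enumerate}
\item $(0,1/2]\subset\mathcal U_\Lambda\subset(0,S)$;
\item $\mathcal U_\Lambda\cap\mathcal I$ has at least $c|\log(\Lambda M^2)|$ connected components.
\end{enumerate}
Moreover, for each $s\in\mathcal I$, both $s\in\mathcal U_\Lambda$ and $s\notin\mathcal U_\Lambda$ occur for arbitrarily small $\Lambda$.
\end{theorem}

\begin{remark}\label{rem}\rm
\begin{enumerate}
\item For all $a$ and $Q$ we have $I>0$ if $r_+\ge(2+\sqrt5)r_-$, and $I<0$ if $2r_-\tilde\sigma\ge1$; see Subsection \ref{signI}. The explicit sufficient condition of \cite{BH} for $a=0$ is $r_+/r_->(13+\sqrt{168})^{1/2}\approx5.1$. For $a=0$, the first integral in \eqref{defI} already appears there.
\item On every subextremal black hole, a field with $m^2\le 2\Lambda/3$ has no growing mode if $s$ is large; see Proposition \ref{PropBound}.
\item For $s>1/2$ and small $\Lambda$, the growing modes are described by the limit equation \eqref{limF}. The interval $\mathcal I$ lies just below the largest charge $s^*$ allowed by this equation. We have no estimate of $\Lambda_0$, and Theorem \ref{ThmC} does not conflict with the numerical results for moderate $\Lambda$.
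\end{enumerate}
\end{remark}

\subsection{Finite energy}
For a growing mode we have $\re\alpha_\pm>0$. Hence the positive energy
\[\int\Big(\Delta^{-1}|(\p_t-iqA_t)v|^2+\Delta|\p_rv|^2+|\p_\theta v|^2+|v|^2\Big)\sin\theta\,\dd r\,\dd\theta\]
of $v=e^{-i\sigma t}u$ is finite. It is a constant multiple of $e^{2t\im\sigma}$.

\section{Counting the modes}\label{Sec4}
\subsection{Separation of variables}
For $\lambda\in\C$ consider
\begin{equation}\label{ODE}
(\Delta R')'+\Big(\frac{K^2}\Delta-L\Big)R=0,\qquad L=\lambda+m^2r^2 .
\end{equation}
Let $R_\pm=|r/r_\pm-1|^{\alpha_\pm}(1+\CO(r-r_\pm))$ be its Frobenius solutions. They are holomorphic in $(\sigma,\lambda,m^2,s)$ as long as $\re\alpha_\pm>-1/2$. Put $\mathcal W=\Delta(R_-R_+'-R_-'R_+)$. The eigenvalues of $\CA(\sigma)$ are the zeros of an entire function $\mathcal D(\sigma,\lambda)$, the Wronskian of the angular solutions regular at the two poles. For real $\sigma$ these zeros $\lambda_0<\lambda_1<\cdots$ are simple, and $\lambda_\ell\ge\ell(\ell+1)$ because $\kappa\ge1$.

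The operator $\CA(\sigma)$ is a bounded perturbation of a self-adjoint operator with Hilbert-Schmidt resolvent. By Keldysh's theorem \cite[Theorem V.10.1]{GK}, its generalized eigenfunctions and those of its adjoint are complete. So a mode has a nonzero spectral projection for some eigenvalue $\lambda$. Applying a power of $\CA(\sigma)-\lambda$ to this projection gives a separated mode. Thus the frequencies of modes come from the common zeros $(\sigma,\lambda)$ of $\mathcal W$ and $\mathcal D$, and we call these pairs modes too. If there is only one such pair with $\im\sigma>0$, and $\lambda$ is algebraically simple, then there is exactly one growing mode.

\begin{lemma}\label{apriori}
Let $(\sigma,\lambda)$ be a mode with $\im\sigma\ge0$. Then $|\sigma|\le s/r_-$, and $|\lambda|$ is bounded locally uniformly in the parameters. If $s>0$ and $\sigma$ is real, then $K(r_-)<0<K(1)$. If $s=0$, then $\sigma=\lambda=m=0$.
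\end{lemma}
\begin{proof}
Let $\sigma$ be real. The flux $J=\Delta\im(\bar RR')$ is constant, so
\begin{equation}\label{flux}
J=K(1)|R(1)|^2=-K(r_-)|R(r_-)|^2,
\end{equation}
and both limits $|R(r_\pm)|$ are nonzero. For $s>0$ the function $K/(r^2+a^2)$ is strictly increasing, since $|a|<r_-$. Hence $K(r_-)<0<K(1)$ and $0<\sigma<s/r_-$. For $s=0$ we get $\sigma=0$. Then $\int\Delta|R'|^2+L|R|^2=0$, so $\lambda=m=0$.

Let $\im\sigma>0$. Pairing \eqref{PDE} with $u$ gives $c_2\sigma^2+c_1\sigma+c_0=0$ with real coefficients. By \eqref{elem} we have $(r^2+a^2)^2-a^2\Delta\ge r^4$, so
\[c_2\ge\Xi^2\int r^4\Delta^{-1}|u|^2,\qquad c_0\le\Xi^2s^2\int r^2\Delta^{-1}|u|^2.\]
As $\sigma$ is not real, $|\sigma|^2=c_0/c_2\le s^2/r_-^2$.

Now $\im\lambda$ is bounded and $l=\re\lambda$ is bounded below, so suppose $l\ge1$. Let $\tilde K$ be affine with $\tilde K(r_\pm)=\pm K(r_\pm)$. Then $U=e^{-i\int\tilde K/\Delta}R$ is smooth on $[r_-,1]$ and
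\[(\Delta U')'+2i\tilde KU'+\CO(1)U=lU .\]
Pairing with $U$ gives $E:=\int\Delta|U'|^2+l|U|^2\le C\|U\|(\|U'\|+\|U\|)$. Pairing with $\Delta'U'$ gives
\[\int\Big(\frac{\Delta'^2-\Delta\Delta''}2-2\Delta'\im\tilde K\Big)|U'|^2\le Cl\|U\|^2+C\|U\|\|U'\|,\]
since $\Delta'(1)<0<\Delta'(r_-)$. The coefficient on the left is positive at both endpoints, so it is at least $c-C\Delta$. Hence $\|U'\|^2\le CE$. It follows that $E\le C\|U\|^2$, and $l\le C$.
\end{proof}

\subsection{Deformation}
\begin{lemma}\label{count}
Let $(s,m)$ vary along a compact path, and let $O\subset\C^2$ be open, possibly empty. Suppose that along the path all real modes lie in $O$, and no mode with $\im\sigma\geq0$ lies on $\p O$. Then the number of growing modes $(\sigma,\lambda)\notin O$, counted with multiplicity, is finite and constant.
\end{lemma}
\begin{proof}
Intersect $\{\im\sigma>0\}\setminus\overline O$ with a large ball. By Lemma \ref{apriori} this set contains all the modes in question, and the holomorphic map $(\mathcal W,\mathcal D)$ has no zero on its boundary. The zeros inside form a compact analytic set, hence a finite one. Each has positive multiplicity, and the sum of the multiplicities is the Brouwer degree, which is constant along the path.
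\end{proof}

\section{Real modes}\label{Sec5}
\subsection{A current}
The following identity is a variant of \cite[Lemma 4.1]{Hi}.
\begin{lemma}\label{current}
Let $\psi_{xx}+(k^2-W_1-W_2)\psi=0$ with real coefficients, $k>0$ and $k_x\ne0$. Put $f=k/k_x$, $w=\psi_x-ik\psi$ and
\[G=\re(\bar\psi w)+f\big(|w|^2-W_1|\psi|^2\big).\]
Then
\[G_x=f^2\big(k(1/k)_{xx}-W_2\big)|w|^2+W_2|\psi+fw|^2-k(W_1/k_x)_x|\psi|^2 .\]
\end{lemma}
\begin{proof}
With $W=W_1+W_2$ we have $w_x=-ikw+(W-ik_x)\psi$. Therefore
\[\re(\bar\psi w)_x=|w|^2+2k\im(\bar\psi w)+W|\psi|^2,\qquad(|w|^2)_x=2W\re(\bar\psi w)-2k_x\im(\bar\psi w).\]
It remains to use $(|\psi|^2)_x=2\re(\bar\psi w)$ and $1+f_x=f^2k(1/k)_{xx}$.
\end{proof}

Let $s>0$ and $m^2\le2h$, and let $R$ be the radial part of a real mode. Then $\lambda\ge0$ and $J>0$, so $R$ has no zero. By Lemma \ref{apriori} and \eqref{elem},
\[K=\Xi\sigma(r-r_0)(r-r_1),\qquad r_-<r_0<1,\qquad0\le r_1=a^2/r_0<r_c,\qquad s=\sigma(r_0+r_1).\]
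Put $b=r-r_1$, $b_0=r_0-r_1$, $\mu=\Delta/b^2$ and $\dd x=\dd r/\mu$. For $c\in\R$ put $N_c=-(r-c)\big(\Delta/(r-c)^2\big)'$. We split $L=L_1+L_2$, where
\[L_2=2h(r^2-r_-^2),\qquad L_1=\lambda+2hr_-^2-\gamma r^2,\qquad\gamma=2h-m^2\in[0,2h].\]
On each side of $r_0$ the function $\psi=bR$ satisfies the equation of Lemma \ref{current} with
\[k=\Xi\sigma\frac{|r-r_0|}b,\qquad W_1=\frac{\mu L_1}{b^2},\qquad W_2=\frac{\mu(L_2-N_{r_1})}{b^2}.\]
One computes
\begin{equation}\label{fk}
f=\frac{(r-r_0)b}{\mu b_0},\qquad k(1/k)_{xx}-W_2=\frac{\mu(N_{r_0}-L_2)}{b^2}.
\end{equation}

\begin{lemma}\label{algebra}
On $(r_-,1)\setminus\{r_0\}$ we have $N_{r_1}\le L_2$ and
\[(r-r_0)^2(N_{r_0}-L_2)\ge h(r_0-r_c)(1-r)(r-r_-).\]
\end{lemma}
\begin{proof}
Let $e=r_-+r_c$, $\Pi_1=(r-r_-)(r-r_c)$ and $\Pi_2=(1-r)(1+r+e)$. Then $\Delta=h\Pi_1\Pi_2$ and
\[h^{-1}(r-c)^2N_c=\Pi_2\big[(r-r_-)(c-r_c)+(r-r_c)(c-r_-)\big]+(r-c)\Pi_1(2r+e).\]
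For $c=r_1$ the bracket is negative, so $N_{r_1}\le h(r-r_-)(2r+e)\le L_2$.

For $c=r_0$ the bracket is at least $(r-r_-)(r_0-r_c)$. If $r>r_0$, we conclude from $\Pi_2\ge1-r$ and
\[\Pi_1(2r+e)/(r-r_0)\ge(r-r_c)(2r+e)\ge2(r^2-r_-^2).\]
If $d=r_0-r>0$, the bracket equals $2\Pi_1+d(2r-e)$, and $\Pi_2\ge(1-r)+d(r+e)$. So the right-hand side is at least
\[(r_0-r_c)(1-r)(r-r_-)+d^2(r+e)(2r-e),\]
and $(r+e)(2r-e)\ge2(r^2-r_-^2)$.
\end{proof}

Let $U=e^{-i\int k\,\dd x}\psi$. It is $C^1$ on $[r_-,1]$, and $|w|=\mu|U'|$. With $\CJ=J/(\Xi\sigma)$ the conservation of the flux reads
\begin{equation}\label{flux2}
\CJ=\frac{|r-r_0|}b|U|^2+\frac\mu{\Xi\sigma}\im(\bar UU').
\end{equation}
The current $G$ is continuous at $r_0$, and
\begin{equation}\label{Gvalues}
G(r_0)=\re(\bar\psi\psi_x)(r_0),\qquad b_0G(r_\pm)=\mp\CJ L_1(r_\pm).
\end{equation}
Lemmas \ref{current} and \ref{algebra} give
\begin{equation}\label{Gprime}
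b_0G'\ge h\frac{r_0-r_c}{b_0}(1-r)(r-r_-)|U'|^2+2\gamma r\frac{r-r_0}b|U|^2 .
\end{equation}

\subsection{Only the lowest angular mode can cross}
\begin{proposition}\label{PropLow}
If $m^2\le2h$, every real mode satisfies $\lambda+m^2<2h$, and so $\lambda=\lambda_0$. If $m^2=2h$, there is no growing mode, whatever the value of $s$.
\end{proposition}
\begin{proof}
We may assume $s>0$. Suppose $\lambda+m^2\ge2h$, so that $L_1(1)>0$. By \eqref{Gvalues} and \eqref{Gprime} on $[r_0,1]$, we have $\re(\bar\psi\psi_x)<0$ at $r_0$. We now prove the opposite inequality from the left.

On $(r_-,r_0)$ write $k^2-W_1=k^2(1-Z)$, where $Z=\mu L_1/(\Xi\sigma(r_0-r))^2$. Consider the nonnegative functions that are nondecreasing and convex in the variable $t=-1/b$. This class is stable under sums and products. It contains $(r-r_-)/b$ and $(r-r_c)/b$, which are affine in $t$. It also contains all nonnegative nondecreasing convex functions of $r$, such as $r-r_n$, $1+r$, $1/(r_0-r)$ and $(1-r)/(r_0-r)$. Since $L_1=L_1(1)+\gamma(1-r)(1+r)$, it contains $\mu/(r_0-r)^2$ and $Z$. Hence $k^{-2}Z_x$, a positive multiple of $\mu(r_0-r)^{-2}Z_t$, is nondecreasing. Moreover $Z$ increases from $0$ to $\infty$, so $Z(r_*)=1$ at one point $r_*<r_0$.

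On $(r_-,r_*)$ put $\tilde k=k/\Phi(Z)$, where $\Phi(Z)=(1-Z)^{-1/2}$. This function is decreasing. By \eqref{fk} and Lemma \ref{algebra},
\[(1/\tilde k)_{xx}=\Phi\,(1/k)_{xx}+k\Phi'\,(k^{-2}Z_x)_x+k^{-1}\Phi''Z_x^2\ge W_2/\tilde k .\]
Apply Lemma \ref{current} with $(\tilde k,0,W_2)$ in place of $(k,W_1,W_2)$. The new current is nondecreasing. It tends to $0$ at $r_-$, where the new $w$ is $\CO(\Delta)$ and the new $f$ is $\CO(\Delta^{-1})$. As this $f$ is negative, $\re(\bar\psi\psi_x)\ge0$ on $(r_-,r_*)$. On $[r_*,r_0]$ we have $k^2-W_1-W_2\le0$, so $|\psi|^2$ is convex in $x$. Thus $\re(\bar\psi\psi_x)\ge0$ at $r_0$, a contradiction.

Since $\lambda_1\ge2>2h$, this proves the first claim. For $m^2=2h$ there is no real mode, so we can deform $s$ to $0$ and apply Lemmas \ref{count} and \ref{apriori}.
\end{proof}

\subsection{A uniform bound on real frequencies}
The bound $|\sigma|\le s/r_-$ degenerates for small black holes and for large charges. The next one does not.

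\begin{proposition}\label{PropBound}
For every $\eta>0$ there is $C_\eta$ with the following property. If $r_c\le(1-\eta)r_-$, $r_-\le1-\eta$ and $m^2\le2h$, then every real mode satisfies $|\sigma|\le C_\eta$. If in addition $s\geq2C_\eta$, there is no real and no growing mode.
\end{proposition}
\begin{proof}
The last statement follows from the first: real modes satisfy $s<2\sigma$, so we can deform $m^2$ to $2h$ and use Proposition \ref{PropLow}.

Implicit constants below depend only on $\eta$. Let $r_2=\min(1,2r_0)$. Then $r_2-r_-$ is comparable to $r_0$, $b$ is comparable to $r$, and $s$ is comparable to $\sigma r_0$. Write $r=r_-+\xi(r_2-r_-)$ and
\[\CN=\int_0^1|U|^2\dd\xi,\qquad\CG=\int_{r_-}^1(1-r)(r-r_-)|U'|^2\dd r\ge\eta\int_0^1\xi(1-\xi)|U_\xi|^2\dd\xi .\]
We integrate \eqref{Gprime} and use $L_1(r_-)\ge0$ and $L_1(1)\ge-\gamma$. Writing $\CJ=r_0^2\CJ+2\int_{r_0}^1r\CJ\,\dd r$, we get
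\[\CG\lesssim r_0^2\CJ+\int_{r_-}^{r_0}r\frac{r_0-r}b|U|^2\dd r+\int_{r_0}^1r\Big(\CJ-\frac{r-r_0}b|U|^2\Big)_+\dd r .\]
The integrals over $r<r_2$ are $\CO(r_0^2(\CN+\CJ))$. For $r>r_2$, the last integrand vanishes unless $|U|^2\le2\CJ$. By \eqref{flux2} it is then $\CO(\sigma^{-1}\CJ^{1/2}(1-r)(r-r_-)|U'|)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Gbound}
\CG\lesssim r_0^2(\CN+\CJ)+\sigma^{-2}\CJ .
\end{equation}

Suppose that $\sigma\to\infty$ along a sequence of real modes, and normalize $\CN+\CG=1$. The Legendre form $\int\xi(1-\xi)|U_\xi|^2$ has compact resolvent. So, along a subsequence, $U\to U_\infty$ in $L^2((0,1);\dd\xi)$. We may also assume that $|r-r_0|/b$ converges to $|\xi-\xi_0|/(\xi+\xi_1)$, with $\xi_0\in[0,1]$, $\xi_1\geq 0$ and $\xi_0+\xi_1>0$, and that one of the following two cases occurs.

\emph{Case 1: $s$ is bounded away from $0$.} The last term of \eqref{flux2} is $\CO(s^{-1}|U||U_\xi|)$. Averaging over $1/2\le\xi\le3/4$ gives $\CJ\lesssim1$. Then \eqref{Gbound} gives $\CG/s^2\lesssim\sigma^{-2}\to0$. So we can pass to the limit in \eqref{flux2}, and find
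\[\lim\CJ=\frac{|\xi-\xi_0|}{\xi+\xi_1}|U_\infty|^2 .\]
As $U_\infty\in L^2$, both $\lim\CJ$ and $U_\infty$ vanish. Thus $\CN\to0$, and $\CG\to0$ by \eqref{Gbound}. This contradicts the normalization.

\emph{Case 2: $s\to0$.} Then $r_0\to0$. We claim that $|U|^2/b=b|R|^2$ is nondecreasing on $(r_-,r_2)$. By Proposition \ref{PropLow} we have $0\le L\le2$. On $[r_-,2r_-]$, in the variable $r/r_-$, the coefficients $\Delta/r_-^2$ and $L$ stay in a compact family with a simple zero of $\Delta$ at the left endpoint and no other zero, while $K/r_-\to0$. For $K=0$ the function $|R_-|$ is nondecreasing. By continuous dependence of the Frobenius solution, $r|R|'/|R|\ge-o(1)$ on $[r_-,2r_-]$. On $[2r_-,r_2]$, $\Delta$ is comparable to $r^2$ and $|K|\le2sr$. There $P=\Delta|R|'/|R|$ satisfies
\[P'=L+\frac{J^2|R|^{-4}-K^2-P^2}\Delta\ge-C\Big(s^2+\frac{P^2}{r^2}\Big).\]
For a small fixed $c>0$, the inequality $P\ge-cr$ therefore propagates from $2r_-$ to $r_2$. Hence $|R|'/|R|\ge-1/(2r)\ge-1/(2b)$, which proves the claim.

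By \eqref{flux2} at $r_-$ and the claim, $\CJ\le r_0|U|^2/b$ on $(r_-,r_2)$, so $\CJ\lesssim\CN$. Then $\CG\to0$ by \eqref{Gbound}, and $U_\infty$ is a nonzero constant. But the claim shows that $|U_\infty|^2/(\xi+\xi_1)$ is nondecreasing. This is again a contradiction.
\end{proof}

\section{Perturbation theory}\label{Sec6}
In this section the black hole is fixed and $s$ is small.

\subsection{Heavy fields}
\begin{lemma}\label{heavy}
There is $s_0>0$ such that there is no real or growing mode for $s\le s_0$ and $m^2\ge2h$.
\end{lemma}
\begin{proof}
By Lemmas \ref{apriori} and \ref{count} it suffices to exclude real modes with $0<s\le s_0$. With $\dd y=\dd r/\Delta$ we have $R_{yy}+VR=0$, where $V=K^2-\Delta L$. Here $K=\CO(s)$, and $L/(\lambda+m^2)$ is a convex combination of $1$ and $r^2$. So for small $s$ there are fixed neighborhoods of the two horizons in which $V$ is strictly monotone and concave in $y$, and outside of which $V<0$. Thus $V>0$ on two half-lines, and $V^{-1/2}$ is convex on each. Lemma \ref{current}, with $k=\sqrt V$ and $W_1=W_2=0$, gives a nondecreasing current on each half-line, which vanishes at the horizon. Hence $(|R|^2)_y\ge0$ at the left zero of $V$ and $(|R|^2)_y\le0$ at the right one. But $|R|^2$ is strictly convex between them.
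\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
Let $m^2\le2h$. By Lemma \ref{apriori} and compactness, as $s\to0$ all modes with $\im\sigma\ge0$ satisfy $(\sigma,\lambda,m^2)\to0$. So $\lambda$ is the simple eigenvalue
\[\lambda_0=\frac{m^2a^2}3+\frac{\Xi^2a^2\sigma^2}2\int_0^\pi\frac{\sin^3\theta}\kappa\dd\theta+\CO\big((|m^2|+|\sigma|^2)^2\big).\]
Fix $r_j\in(r_-,1)$. Let $z=\Delta R_-'/R_-$ on $[r_-,r_j)$ and $z=\Delta R_+'/R_+$ on $(r_j,1]$, with $\lambda=\lambda_0$. On each side $z$ is smooth, depends holomorphically on $(\sigma,m^2,s)$ near $0$, and vanishes when these parameters do. It satisfies
\[z'=L-\frac{K^2+z^2}\Delta,\qquad z(r_\pm)=\pm iK(r_\pm).\]
Modes are the zeros of the jump of $z$ at $r_j$, which is
\begin{equation}\label{jump}
i\Xi B_1(\sigma-s\tilde\sigma)-\int_{r_-}^1L\,\dd r+\int_{r_-}^1\frac{K^2+z^2}\Delta\,\dd r .
\end{equation}
Its linear part is $i\Xi B_1(\sigma-s\tilde\sigma)-B_2m^2$. So it has a unique small zero $\sigma(m^2,s)$, which is analytic and satisfies
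\[\p_{m^2}\im\sigma=-\frac{B_2}{\Xi B_1}+\CO(|s|+|m^2|).\]
Hence $\im\sigma$ vanishes at a unique small real value $m^2=\mathfrak m(s)$, and is positive exactly below it. The function $\mathfrak m$ is analytic, vanishes at $0$, and is even by the symmetry $(\sigma,s)\mapsto(-\bar\sigma,-s)$.

If $m^2=\CO(s^2)$, then $\sigma=s\tilde\sigma+\CO(s^2)$, and $z=i\Xi sK_0(1)+\CO(s^2)$ in $C^1$ on each side. Since $K^2+z^2$ vanishes at both horizons, \eqref{jump} equals
\[i\Xi B_1(\sigma-s\tilde\sigma)-B_2m^2+\Xi^2Is^2+\CO(s^3).\]
This gives the expansion of $\mathfrak m$. Lemma \ref{heavy} covers the remaining masses. \qed

\subsection{The sign of $I$}\label{signI}
Factoring $K_0^2-K_0(1)^2$, we see that the first integral in \eqref{defI} is
\[\tilde\sigma^2\int_{r_-}^1\omega(r)\,(\tilde\sigma^{-1}-r_--r)\,\dd r,\qquad\omega(r)=\frac{r+1-\tilde\sigma^{-1}}{h(r-r_c)(r-r_n)} .\]
If $\tilde\sigma^{-1}\le2r_-$, it is negative, and so is $I$. If $r_-\le\sqrt5-2$, then $\tilde\sigma^{-1}\le1$. By \eqref{elem}, $\omega$ is then strictly decreasing and larger than $1/2$. The mean value of $\tilde\sigma^{-1}-r_--r$ is
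\[\frac{1-4r_--r_-^2+4a^2}{2(1+r_-)}\ge\frac{2a^2}{1+r_-}.\]
Chebyshev's integral inequality gives $I>\tilde\sigma^2(1-r_-)a^2\big(\frac1{1+r_-}-\frac23\big)\ge0$.

\section{Small cosmological constant}\label{Sec7}
Fix $M,Q,a$ as in Theorem \ref{ThmB} and let $\Lambda\to0$. After the scaling to $r_+=1$, put $\epsilon=r_-$ and $m^2=h\nu$. Then $\epsilon/\sqrt\Lambda$ has a positive limit, $a=\CO(\epsilon)$, $h=1+\CO(\epsilon)$, and $r_c/r_-\to\tau\in(0,1)$. So Proposition \ref{PropBound} applies with a fixed $\eta$.

For bounded $(\sigma,\nu)$ and small $\epsilon$, the only eigenvalue of $\CA(\sigma)$ in $\{|\lambda|\le1\}$ is a simple eigenvalue $\lambda_0=\CO(\epsilon^2)$. Put
\[F_\epsilon(\sigma,\nu,s)=\mathcal W|_{\lambda=\lambda_0}.\]

\begin{lemma}\label{reduce}
Let $C>C_\eta$ and let $\epsilon$ be small, depending on $C$. Suppose that $F_\epsilon(\cdot,\nu,s)$ has no zero with $|\sigma|=C$, $\im\sigma\ge0$, for any $\nu\in[0,2]$. Then for these $\nu$ all real or growing modes are of the form $(\sigma,\lambda_0)$, with $|\sigma|<C$ and $F_\epsilon(\sigma,\nu,s)=0$.
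\end{lemma}
\begin{proof}
Deform $\nu$ to $2$. Apply Lemma \ref{count} with $O=\{|\sigma|<C,\ |\lambda|<1\}$, together with Propositions \ref{PropLow} and \ref{PropBound}.
\end{proof}

\subsection{Matching}
Let $(\sigma,\nu)$ range in a compact subset of $\{\im\sigma>-1/2\}\times\C$. Let $s$ range in a compact subset of $[0,\infty)$, or in a small complex disc around $0$. Put $\beta=\sqrt{1/4-s^2}$. For $s>1/2$ we write $\beta=i\delta$ with $\delta>0$.

As $\epsilon\to0$, $R_+$ converges on compact subsets of $(0,1)$ to the Frobenius solution $R_+^0$, with exponent $-i(\sigma-s)/2$ at $r=1$, of
\begin{equation}\label{outer}
\big(r^2(1-r^2)R'\big)'+\Big(\frac{(\sigma r-s)^2}{1-r^2}-\nu r^2\Big)R=0 .
\end{equation}
In the variable $\xi=r/\epsilon$, $R_-$ converges on compact subsets of $(1,\infty)$ to the Frobenius solution $R_-^0$, with exponent $is/(1-\tau)$ at $\xi=1$, of
\begin{equation}\label{inner}
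\big((\xi-1)(\xi-\tau)R_\xi\big)_\xi+\frac{s^2\xi^2}{(\xi-1)(\xi-\tau)}R=0 .
\end{equation}

Let $T=\frac12|\log\epsilon|$. Consider $g_+=r^{1/2}R_+$ as a function of $t=-\log r$, and $g_-=\xi^{1/2}R_-$ as a function of $t=\log\xi$. For both, $t=T$ corresponds to $r=\sqrt\epsilon$. There, with primes denoting $t$-derivatives,
\begin{equation}\label{wr}
-\epsilon^{-1/2}F_\epsilon=\frac{\Delta(\sqrt\epsilon)}{\epsilon}\,(g_-g_+'+g_-'g_+)(T),\qquad\frac{\Delta(\sqrt\epsilon)}{\epsilon}\to1 .
\end{equation}
For $2\epsilon\le r\le1/2$, the functions $\Delta/r^2-1$, $r\p_r\Delta/\Delta-2$, $K/r+s$ and $L$ are all $\CO(r+\epsilon/r)$. So both $g_\pm$ satisfy
\[g''-\beta^2g=\CO(e^{-t})(|g|+|g'|),\qquad1\le t\le T .\]
Their limits satisfy the same estimate for all $t\ge1$. Put $\tilde g=e^{-\beta t}g$ and $j=e^{-\beta t}(g'+\beta g)$. Then
\[\tilde g'=j-2\beta\tilde g,\qquad j'=\CO(e^{-t})(|j|+|\tilde g|).\]
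As $\re\beta\ge0$, Gronwall's lemma gives $j=\CO(1)$ and $\tilde g=\CO(t)$. Hence
\begin{equation}\label{jest}
j(t)=j(T)+\CO(te^{-t}).
\end{equation}
Let $j_+(\sigma,\nu,s)$ and $j_-(s)$ be the limits of $j(t)$ as $t\to\infty$ for $R_+^0$ and $R_-^0$. By \eqref{jest}, $j(T)\to j_\pm$ uniformly as $\epsilon\to0$. The functions $j_\pm$ are continuous, also at $s=1/2$. They are holomorphic in $(\sigma,\nu)$, and in $s$ near $0$.

\begin{lemma}\label{match1}
Uniformly for $s\in[0,1/2]$, and for $s$ in a small complex disc around $0$,
\[-\epsilon^{-1/2}\frac\beta{\sinh2\beta T}F_\epsilon\longrightarrow j_-j_+ .\]
Moreover $j_-(s)\neq0$ for these $s$.
\end{lemma}
\begin{proof}
Integrating the equation for $\tilde g$ and using \eqref{jest} gives
\[\tilde g(T)=j(T)\frac{1-e^{-2\beta T}}{2\beta}+\CO(|e^{-\beta T}|).\]
Inserting this for both $g_+$ and $g_-$, we obtain
\[(g_-g_+'+g_-'g_+)(T)=\big(j_-j_++o(1)\big)\frac{\sinh2\beta T}\beta+\CO(|e^{\beta T}|).\]
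The quotient $\beta e^{\beta T}/\sinh2\beta T$ is at most $1/T$ for real $\beta\geq0$, and it tends to $0$ for complex $\beta$ near $1/2$. With \eqref{wr} this proves the convergence.

For $0<s\le1/2$, the limit of $j$ is a real linear form on the solutions of \eqref{inner}. It is nonzero, by the Frobenius expansion at infinity. Its kernel is therefore spanned by a real solution, which has zero flux. The flux of $R_-^0$ is $s$, so $j_-(s)\ne0$. Finally $j_-(0)=1$.
\end{proof}

\subsection{The limit problem for $s\le1/2$}
Let $p=\beta-1/2$, so that $p(p+1)=-s^2$. Let $R_F=r^p(1+\CO(r))$ be the Frobenius solution of \eqref{outer} at $0$. Evaluating the Wronskian as $r\to0$ gives
\[j_+=r^2(1-r^2)\big(R_F'R_+^0-R_F(R_+^0)'\big).\]

\begin{lemma}\label{limit1}
Let $0\le s\le1/2$ and $0\le\nu\le2$. The zeros of $j_+$ with $\im\sigma\ge0$ satisfy $|\sigma|<2$. The only zero with real $\sigma$ is $(\sigma,\nu)=(s,\nu_c(s))$. Near it the zero set is a graph $\sigma(\nu)$ with $\p_\nu\im\sigma<0$. The bounds \eqref{nuc} hold.
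\end{lemma}
\begin{proof}
At a zero write $R_+^0=r^p\varphi$. Then $\varphi$ is analytic at $0$ and
\begin{equation}\label{phieq}
H_0\varphi+\Big(\frac{2s\sigma/r-\sigma^2-s^2}{1-r^2}+p(p+3)+\nu\Big)\varphi=0,\qquad H_0=-r^{-1-2\beta}\p_rr^{1+2\beta}(1-r^2)\p_r .
\end{equation}
If $\im\sigma>0$, we pair with $\varphi$ in $L^2(r^{1+2\beta}\dd r)$ and argue as in Lemma \ref{apriori}. This gives $|\sigma|^2\le s^2-p(p+3)\le3/2$.

If $\sigma$ is real, then $R_F$ is real, while the flux of $R_+^0$ is $\sigma-s$. So $\sigma=s$, and \eqref{phieq} becomes
\[H\varphi=-\nu\varphi,\qquad H=H_0+\frac{2s^2}{r(1+r)}+p(p+3)\ge H_0+2p .\]
We take Friedrichs extensions from $C_c^\infty((0,1])$ in $L^2(r^{1+2\beta}\dd r)$. Their eigenfunctions are the solutions regular at both endpoints, since the other Frobenius solutions have infinite energy. The operator $H_0$ preserves the polynomials of degree at most $n$ in $r^2$, so its eigenvalues are $4n(n+1+\beta)$, $n\ge0$. Thus the second eigenvalue of $H$ is at least $7$, and $-\nu$ must be the first. Writing the Rayleigh quotient in terms of $R=r^p\varphi$ shows that the first eigenvalue is $-\nu_c(s)$. The test function $R=1$ and the inequality $H\ge2p$ give \eqref{nuc}.

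Let $R>0$ be the corresponding solution with $R(1)=1$. Let $z_+$ and $z_F$ be $r^2(1-r^2)$ times the logarithmic derivatives of $R_+^0$ and $R_F$. Denote variations with respect to $(\sigma,\nu)$ by a dot. The Riccati equation gives, for both functions,
\[(R^2\dot z)'=R^2\Big(r^2\dot\nu+\frac{2sr}{1+r}\dot\sigma\Big).\]
Also $\dot z_+(1)=i\dot\sigma$, and $R^2\dot z_F\to0$ as $r\to0$. Hence
\[R^2(\dot z_+-\dot z_F)=\Big(i-2s\int_0^1\frac{rR^2}{1+r}\dd r\Big)\dot\sigma-\Big(\int_0^1r^2R^2\dd r\Big)\dot\nu .\]
The coefficient of $\dot\sigma$ is nonzero, and this expression vanishes only if $\im(\dot\sigma/\dot\nu)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
Take $C>\max(2,C_\eta)$. By Lemmas \ref{match1} and \ref{limit1}, Lemma \ref{reduce} applies for small $\epsilon$ and all $s\in[0,1/2]$. Moreover the real zeros of $F_\epsilon$ with $|\sigma|\le C$ and $\nu\in[0,2]$ approach the compact curve $(\sigma,\nu)=(s,\nu_c(s))$.

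Near this curve, by uniform convergence of holomorphic functions, the zeros of $F_\epsilon$ are simple and form a graph $\sigma_\epsilon(\nu,s)$ with $\p_\nu\im\sigma_\epsilon\le-c$. So $\im\sigma_\epsilon$ vanishes at exactly one real value $\nu_\epsilon(s)$, and $\nu_\epsilon\to\nu_c$ uniformly. Near $s=0$, $\nu_\epsilon$ solves the holomorphic equation
\[\sigma_\epsilon(\nu,s)=\overline{\sigma_\epsilon(\bar\nu,\bar s)}.\]
It therefore extends to a fixed complex disc, on which it converges uniformly. It is even and vanishes at $0$, as in Section \ref{Sec6}. By the maximum principle, $\nu_\epsilon(s)/s^2$ converges uniformly on the disc. Together with \eqref{nuc}, this shows that $\nu_\epsilon/\nu_c\to1$ uniformly on $(0,1/2]$. We put $\mathfrak m_\Lambda=\Lambda\nu_\epsilon/3$, which proves (2).

Now fix $s$ and decrease $\nu$ from $2$ to $0$. The number of zeros of $F_\epsilon$ in $\{|\sigma|<C,\ \im\sigma>0\}$ is initially $0$, by Proposition \ref{PropLow}. It changes only at $\nu=\nu_\epsilon(s)$, where one simple zero enters. This gives existence and uniqueness.

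For $\nu$ near $\nu_\epsilon(s)$, the bound $\im\sigma\ge c(\nu_\epsilon(s)-\nu)$ follows from the bound on the derivative. For the other $\nu<\nu_\epsilon(s)$ it follows by compactness, since $j_+$ has no real zero there. Undoing the scaling gives (1). The last assertion follows from (1), (2) and \eqref{nuc}. \qed

\subsection{The limit problem for $s>1/2$}
Define $c_\pm(s)$ and $d_\pm(\sigma,\nu,s)$ by
\begin{align*}
\xi^{1/2}R_-^0&=c_+\xi^{i\delta}+c_-\xi^{-i\delta}+o(1),&&\xi\to\infty,\\
r^{1/2}R_+^0&=d_+r^{i\delta}+d_-r^{-i\delta}+o(1),&&r\to0 .
\end{align*}
The functions $d_\pm$ are holomorphic in $\sigma$ and have no common zero, and $j_+=2i\delta d_-$.

Equation \eqref{inner} is hypergeometric. Up to a constant factor,
\[R_-^0=(\xi-1)^{\frac{is}{1-\tau}}(\xi-\tau)^{-\frac{is\tau}{1-\tau}}\,{}_2F_1\Big(\tfrac12+is-i\delta,\tfrac12+is+i\delta;1+\tfrac{2is}{1-\tau};\tfrac{1-\xi}{1-\tau}\Big).\]
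Let $\chi=(1+\tau)/(1-\tau)>1$. The connection formula at infinity \cite[15.8.2]{DLMF} and the identity $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ show that $\varrho=|c_-/c_+|$ is given by
\begin{equation}\label{rho}
\varrho^2=\frac{\cosh\pi(s-\delta)\cosh\pi(\chi s-\delta)}{\cosh\pi(s+\delta)\cosh\pi(\chi s+\delta)}.\quad\text{So}\quad0<\varrho\le\Theta^{-1},\quad\Theta:=\frac{\cosh\pi(s+\delta)}{\cosh\pi(s-\delta)}.
\end{equation}

The estimate \eqref{jest} holds with both $\beta=i\delta$ and $\beta=-i\delta$. It therefore determines $g_\pm(T)$ and $g_\pm'(T)$ up to $o(1)$, and \eqref{wr} gives
\[-\epsilon^{-1/2}F_\epsilon=2i\delta\big(c_+d_-\epsilon^{-i\delta}-c_-d_+\epsilon^{i\delta}\big)+o(1).\]
Up to a nonzero factor independent of $(\sigma,\nu)$, $F_\epsilon$ is thus equal to $\mathcal F+o(1)$, locally uniformly, where
\begin{equation}\label{limF}
\mathcal F=d_--\varrho e^{i\vartheta}d_+,\qquad\vartheta=\arg(c_-/c_+)+2\delta\log\epsilon .
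\end{equation}

\begin{lemma}\label{largesigma}
Let $s$ range in a compact subset of $(1/2,\infty)$, and let $\nu\in[0,2]$. There is $C$ such that $|d_-|>\varrho|d_+|$ whenever $|\sigma|\ge C$ and $\im\sigma\ge0$.
\end{lemma}
\begin{proof}
With $r=\tanh x$, the function $\psi=rR_+^0$ satisfies
\[\psi_{xx}+\big(k^2+(2-\nu)\cosh^{-2}x\big)\psi=0,\qquad k=\sigma-s\coth x .\]
Take a sequence with $|\sigma|\to\infty$ along which $s$ converges and $\arg\sigma\to\alpha\in[0,\pi]$. In the variable $\zeta=|\sigma|x$ the equation converges to
\[\psi_{\zeta\zeta}+(e^{i\alpha}-s/\zeta)^2\psi=0,\]
and a subsequence of the suitably normalized solutions converges to a nonzero solution.

For large $N$ and $x\ge N/|\sigma|$ we have $|k|\ge|\sigma|/2$ and $\im k\ge0$. The Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{Ol} shows that $\psi$ and $\psi_x$ are approximated by a multiple of $k^{-1/2}e^{i\int k}$ and its derivative, with a relative error bounded by a constant times
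\[\int_{N/|\sigma|}^\infty\Big(\big|k^{-1/2}(k^{-1/2})_{xx}\big|+\frac{2}{|k|\cosh^2x}\Big)\dd x=\CO(N^{-2}+|\sigma|^{-1}).\]
So the limit satisfies $\psi_\zeta/\psi\to ie^{i\alpha}$ as $\zeta\to\infty$. It is therefore a multiple of the Whittaker function $W_{-is,i\delta}(Z)$, where $Z=2e^{i(\alpha-\pi/2)}\zeta$. By \cite[13.14.33]{DLMF}, this function equals
\[\sum_\pm\frac{\Gamma(\mp2i\delta)}{\Gamma(\frac12+is\mp i\delta)}Z^{\frac12\pm i\delta}(1+\CO(Z))\]
near $0$. The Frobenius solutions at $\zeta=0$ converge along the sequence, and the scaling does not change $|d_-/d_+|$. Hence
\[|d_-/d_+|^2\longrightarrow\Theta e^{4\delta(\alpha-\pi/2)}\ge\Theta e^{-2\pi\delta}.\]
Finally,
\[\log\Theta=\pi\int_{s-\delta}^{s+\delta}\tanh\pi y\,\dd y\ge\pi\delta\tanh\frac\pi2>\frac{2\pi\delta}3.\]
So $\Theta e^{-2\pi\delta}>\Theta^{-2}\ge\varrho^2$ by \eqref{rho}.
\end{proof}

It follows that Lemma \ref{reduce} applies for small $\epsilon$, uniformly for $s$ in compact subsets of $(1/2,\infty)$.

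\subsection{Proof of Theorem \ref{ThmC}}
Assertion (1) follows from Theorem \ref{ThmB} and Proposition \ref{PropBound}, with $S=2C_\eta$. From now on $\nu=0$, and we regard $\vartheta$ in \eqref{limF} as a free parameter. Let
\[\mathcal S=\big\{s>1/2:\ \text{for some $\vartheta$, $\mathcal F$ has a zero with }\im\sigma>0\big\}.\]
This set is open by Hurwitz's theorem. It is contained in $(1/2,S)$: every phase $\vartheta$ modulo $2\pi$ is attained for arbitrarily small $\epsilon$, and a zero of $\mathcal F$ then produces a growing mode.

The set $\mathcal S$ is not empty. Indeed, at $s=1/2$ the growing modes of Theorem \ref{ThmB} accumulate at a zero of $j_+$, which is not real by Lemma \ref{limit1}. By continuity of $j_+$, for $s$ slightly above $1/2$ the function $d_-$ has a zero in the open upper half plane. There $|d_-|<\varrho|d_+|$. By Lemma \ref{largesigma}, equality holds at some other point of the open upper half plane, so $s\in\mathcal S$.

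Let $s^*=\sup\mathcal S$. Then $1/2<s^*\le S$ and $s^*\notin\mathcal S$. At $s=s^*$, the real analytic function $|d_-|^2-\varrho^2|d_+|^2$ of $\sigma\in\R$ is positive for large $|\sigma|$, so it has finitely many zeros. Each of them is a zero of $\mathcal F$ for only one phase. We can thus choose $\vartheta_1$ such that $\mathcal F$ has no zero in the closed upper half plane for $(s,\vartheta)=(s^*,\vartheta_1)$. By Lemma \ref{largesigma} and compactness, this remains true for $s$ in a neighborhood of $s^*$. That neighborhood meets $\mathcal S$. So it contains the closure of an open interval $\mathcal I\subset(1/2,S)$ on which, for a fixed phase $\vartheta_2$, $\mathcal F$ has a zero in a fixed compact subset of $\{\im\sigma>0\}$.

Let $\epsilon$ be small and $s\in\mathcal I$, and let $\vartheta(s,\epsilon)$ be the phase in \eqref{limF}. If $\vartheta(s,\epsilon)\equiv\vartheta_2$ modulo $2\pi$, then $s\in\mathcal U_\Lambda$ by Rouch\'e's theorem. If $\vartheta(s,\epsilon)\equiv\vartheta_1$, then by Lemma \ref{reduce} there is neither a growing nor a real mode.

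The function $\delta=\sqrt{s^2-1/4}$ is strictly increasing, and $\arg(c_-/c_+)$ is continuous on $\overline{\mathcal I}$. So $\vartheta(s,\epsilon)$ changes by at least $c|\log\epsilon|$ as $s$ runs through $\mathcal I$. The two cases therefore alternate at least $c'|\log\epsilon|$ times, which proves (2). For fixed $s\in\mathcal I$, the phase is continuous in $\Lambda$ and tends to $-\infty$ as $\Lambda\to0$. This proves the last assertion. \qed

\end{document}
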